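\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
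\newcommand{\cell}{\mathsf{c}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}

\title[$L^2$-type invariants in non-abelian towers]{$L^2$-type invariants for complex smooth quasi-projective varieties in non-abelian towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homology torsion growth, orbifold map, $L^2$-Betti number, amenable group, expander, pluriharmonic function}

\begin{document}

\begin{abstract}
Consider a tower of finite Galois covers $X_n$ of a complex smooth quasi-projective variety. We determine the exponential growth rate of the torsion of $H_1(X_n,\Z)$, and the linear growth rate of the first Betti number over every field, whenever the Galois groups do not form an expander family. This includes all amenable towers and all towers that dominate a cyclic one. Both rates vanish unless the tower is virtually pulled back from a curve. In that case they are given by the formulas found by Li and Liu for cyclic towers. The proof for torsion replaces the Alexander polynomial by a count of unitary characters along the level sets of a random pluriharmonic function.
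\end{abstract}

\maketitle

\section{Introduction}

By L\"uck's approximation theorem \cite{Luc94}, the normalised rational Betti numbers converge in any tower of finite Galois covers of a finite CW complex. Much less is known about the torsion in integral homology. In abelian towers it is governed by the Alexander polynomial, but this tool is lost when the Galois groups are not commutative. We show that for algebraic varieties, in degree one, the growth of torsion can still be read off from the geometry.

\subsection{$L^2$-type invariants}
Let $X$ be connected and of the homotopy type of a finite CW complex, and put $G=\pi_1(X)$. A \emph{tower} $X_\bullet$ is the sequence of covers $X_n\to X$ given by a chain $G=G_0\supseteq G_1\supseteq\cdots$ of normal subgroups of finite index $d_n\to\infty$. Put $Q_n=G/G_n$ and $Q=G/\bigcap_n G_n$, and let $X^\nu$ be the cover defined by the projection $\nu\colon G\to Q$. For a field $\K$ set
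\[
\alpha_1(X_\bullet,\K)=\lim_{n\to\infty}\frac{\dim H_1(X_n,\K)}{d_n},\qquad
\M_1(X_\bullet)=\lim_{n\to\infty}\frac{\log|H_1(X_n,\Z)_\tor|}{d_n},
\]
when the limits exist. The first one exists if $\K$ has characteristic zero \cite{Luc94} or $Q$ is amenable \cite{LLS}. For $Q=\Z$ the second one is a Mahler measure; see \cite{Le}, which also treats $Q=\Z^k$. It vanishes if $Q$ is amenable and $X^\nu$ is simply connected \cite{KKN}.

We call $X_\bullet$ an \emph{expander} if the Cayley graphs of the $Q_n$, for a fixed finite generating set of $G$, have Cheeger constants bounded away from zero. In other words, $G$ has property $(\tau)$ with respect to $(G_n)$. The following towers are not expanders (see \cite{Lub,LW}):
\begin{itemize}
\item every tower with $Q$ amenable;
\item every tower that dominates a non-expander tower, for instance a cyclic one;
\item every tower that is cofinal among all finite covers, provided some finite cover of $X$ has $b_1>0$.
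\end{itemize}

\subsection{Main results}
From now on $X$ is a complex smooth quasi-projective variety. An \emph{orbifold map} of type $(g,r,\bm\mu)$ is a surjective morphism $f\colon X\to\Sigma$ with connected general fiber onto a smooth curve of genus $g$ with $r$ punctures. Here $\bm\mu=(\mu_1,\dots,\mu_s)$ lists the multiplicities greater than one, and the multiplicity of a fiber is the gcd of its coefficients. The starting point of this paper is the following result of Li and Liu.

\begin{theorem}[{\cite[Theorem 1.10]{LL21}}]\label{thm LL}
Suppose that $Q=\Z$ and that $\K$ has characteristic $p\ge0$. If $\nu$ factors through an orbifold map of type $(g,r,\bm\mu)$, then
\[
\alpha_1(X_\bullet,\K)=2g+r-2+\#\{j: p\mid\mu_j\},\qquad \M_1(X_\bullet)=\sum_j\log\mu_j .
\]
If $\nu$ factors through no orbifold map, and either $X$ is projective or $H^1(X,\Q)$ is pure of type $(1,1)$, then both invariants vanish.
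\end{theorem}

The formulas were extended to finitely generated abelian $Q$ in \cite{LL23}; see also the survey \cite{Liu24}. For $Q=\Z$, the hypothesis on $X$ can be removed by the description of Bieri--Neumann--Strebel sets in the papers of Rogov \cite{Rog} and Yuan Liu \cite{Liu26}. (The second paper questions a step of the first and gives another proof. We use neither.) Rank gradients of cyclic covers of compact K\"ahler manifolds are studied in \cite{FV}. All these results concern abelian covers.

\begin{defn}
The tower $X_\bullet$ is \emph{virtually orbifold effective} if for some $n_0$ there is an orbifold map $f\colon X_{n_0}\to\Sigma$ such that $\nu|_{G_{n_0}}$ factors through $\pi_1(\Sigma)$. Equivalently, the covers $X_n\to X_{n_0}$ are pulled back from unramified covers of $\Sigma$.
\end{defn}

\begin{theorem}\label{thm main}
Let $X_\bullet$ be a tower over a complex smooth quasi-projective variety, and let $\K$ be a field of characteristic $p\geq0$.
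\begin{itemize}
\item[(a)] If $X_\bullet$ is virtually orbifold effective by a map $X_{n_0}\to\Sigma$ of type $(g,r,\bm\mu)$, then
\[
\alpha_1(X_\bullet,\K)=\frac{2g+r-2+\#\{j: p\mid\mu_j\}}{d_{n_0}},\qquad
\M_1(X_\bullet)=\frac1{d_{n_0}}\sum_j\log\mu_j .
\]
\item[(b)] If $X_\bullet$ is neither virtually orbifold effective nor an expander, then
\[
\alpha_1(X_\bullet,\K)=0,\qquad \M_1(X_\bullet)=0 .
\]
\end{itemize}
\end{theorem}

\begin{cor}\label{cor main}
For towers that are not expanders, in particular for amenable $Q$, both limits exist and depend only on $X$, $\nu$ and $\K$. Moreover, $\M_1(X_\bullet)>0$ if and only if $\alpha_1(X_\bullet,\Fp)>\alpha_1(X_\bullet,\C)$ for some prime $p$.
\end{cor}

Thus, outside expander towers, multiple fibers are the only source of exponential torsion in degree one. Part (a) holds for expanders too. We do not know whether the same is true of (b); Proposition \ref{prop big} gives one case in which its torsion statement does.

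The main point is the vanishing of $\M_1$ in (b). We cut $X_n$ into layers by an almost pluriharmonic function and count unitary characters one layer at a time. A character that is nearly trivial on one side of a level set has a nonzero section which is harmonic for an exponential weight. A Bochner formula makes this section constant along a holomorphic foliation. Unless the leaves are algebraic, the section is then determined by its values on an arbitrarily sparse set, so each layer contributes few new characters.

Several ingredients come from earlier work. The statement on Betti numbers combines a cutting argument of Lackenby \cite{Lac} with Arapura's theorem \cite{Ara}. In the compact case, pluriharmonic maps built from almost invariant vectors are due to Mok \cite{Mok} and Korevaar--Schoen \cite{KS}. The Bochner step is a version of Beauville's argument for non-unitary characters \cite{Bea}. The passage from finite energy to leaves of finite area goes back to Gromov \cite{Gro} and Arapura--Bressler--Ramachandran \cite{ABR}. We treat the boundary by the method of Ab\'ert--Gelander--Nikolov \cite{AGN}, and we use local limits in the sense of Benjamini--Schramm \cite{BS}.

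\subsection{Structure of the paper}
Section \ref{sec orb} contains two lemmas on orbifold maps and the proof of Theorem \ref{thm main}(a). Section \ref{sec betti} treats Betti numbers. In Section \ref{sec boundary} we study the boundary of a surface and construct the pluriharmonic functions. Section \ref{sec torsion} proves the vanishing of torsion growth for surfaces, and Section \ref{sec proof} completes the proofs.

\subsection{Notations}
\begin{enumerate}
\item $C$ and $c$ denote positive constants independent of $n$, which may change from line to line. The universal cover of $X$ is $\tX$, and $d^c=i(\bar\partial-\partial)$.
\item For $a\in\R/\Z$, $|a|$ is the distance from $a$ to $0$.
\item $\psi\colon\R\to[0,1]$ is a fixed smooth function, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.
\end{enumerate}

\section{Orbifold maps and orbifold groups}\label{sec orb}

For an orbifold map $f\colon Y\to\Sigma$ with general fiber $F$, the sequence
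\[
\pi_1(F)\to\pi_1(Y)\xrightarrow{f_*}\pi_1^\orb(\Sigma,\bm\mu)\to1
\]
is exact; see \cite[Lemma 3]{CKO} and \cite[Theorem 4.1]{LL21}. The orbifold group is obtained by removing from $\Sigma$ the points under the multiple fibers and imposing $\gamma_j^{\mu_j}=1$ on their meridians. We write $K_f=\ker f_*$. It is a finitely generated normal subgroup.

\subsection{Constructing orbifold maps}

\begin{lm}\label{lem descent}
Let $Y'\to Y$ be a finite Galois cover and $\rho$ a homomorphism on $\pi_1(Y)$ with infinite image. If an orbifold map $f'\colon Y'\to\Sigma'$ has $\rho(K_{f'})=1$, then $Y$ has an orbifold map $f$ with $\rho(K_f)$ finite.
\end{lm}

\begin{proof}
Suppose that a deck transformation takes a general fiber of $f'$ to a variety that dominates $\Sigma'$. The fundamental group of this variety has image of finite index in $\pi_1(Y')/K_{f'}$. Its image in $\pi_1(Y)$ is conjugate to $K_{f'}$, so it is killed by $\rho$. Then $\rho$ has finite image, a contradiction. Hence the deck group permutes the fibers, and $f'$ descends to a map $f$ from $Y$ to a quotient of $\Sigma'$. A general fiber of $f$ is finitely covered by a general fiber of $f'$.
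\end{proof}

Let $q=\dim X\ge2$ and fix a projective embedding of $X$. Let $H$ be the pull-back of the hyperplane class to a smooth compactification of $X_n$ on which it is defined. For divisors put $(A,B)=A\cdot B\cdot H^{q-2}$. The \emph{degree} of a hypersurface $F\subset X_n$ is $(\overline F,H)$.

\begin{lm}\label{lem pencil}
Suppose that, for some $k$ and infinitely many $n$, the variety $X_n$ contains uncountably many irreducible hypersurfaces of degree at most $k$. Then $X_\bullet$ is virtually orbifold effective.
\end{lm}

\begin{proof}
We have $(H,H)\ge d_n$. For effective $A,B$ with $(A,A)\geq0$ and $(B,B)\ge0$, the Hodge index theorem gives
\begin{equation}\label{eq hodge}
(A,B)\,(H,H)\le 2(A,H)(B,H).
\end{equation}
If $A$ and $B$ have no common component, then $(A,B)$ is a non-negative integer, and it is positive if they meet in $X_n$.

The Chow variety has countably many components. So for each $n$ in the statement there is a non-constant one-parameter algebraic family of irreducible hypersurfaces of degree at most $k$. If $d_n>2k^2$, two general members are disjoint in $X_n$ by \eqref{eq hodge}. They are therefore the general fibers of a rational map to a curve. This map has no base point in $X_n$, so it is an orbifold map $f_n$.

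Fix one such index $n'$ and let $n>n'$ be another. Let $A$ be a general fiber of $f_n$, and let $B$ be the preimage in $X_n$ of a general fiber of $f_{n'}$. Then $(B,H)\le kd_n/d_{n'}$, so $(A,B)\le 2k^2/d_{n'}<1$. Hence $A$ covers a general fiber of $f_{n'}$, with degree at most $k$. So the image of $K_{f_{n'}}$ in $Q_n$ has order at most $k$. As $n$ is arbitrarily large, $\nu(K_{f_{n'}})$ is finite. The groups $\nu\big((f_{n'})_*^{-1}\langle\gamma_j\rangle\big)$ are then finite too.

Choose $n_0\ge n'$ such that the normal subgroup $\nu(G_{n_0})$ meets all these finite groups trivially. Let $X_{n_0}\to\Sigma$ be the orbifold map obtained from $f_{n'}$ by Stein factorization. The kernel of $G_{n_0}\to\pi_1(\Sigma)$ is generated by elements of $K_{f_{n'}}$ and of conjugates of the groups $(f_{n'})_*^{-1}\langle\gamma_j\rangle$. So $\nu$ kills it.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}(a)}
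The right-hand sides do not change when $n_0$ is increased, and we may replace $X$ by $X_{n_0}$. If $Q$ is virtually cyclic, it has finitely many conjugacy classes of torsion elements. We may then assume $Q=\Z$, and Theorem \ref{thm LL} applies.

Otherwise the balls of $Q$ satisfy $\sup_\rho |B(\rho)|/\rho=\infty$ by \cite{Jus}. For large $n$ the ball $B(\rho)$ injects into $Q_n$. Placing disjoint balls along a longest geodesic gives $d_n\ge|B(\rho)|\operatorname{diam}(Q_n)/(2\rho+1)$. Hence $\operatorname{diam}(Q_n)=o(d_n)$.

Let $\Gamma_n=f_*(G_n)$. This is the orbifold group of an unramified cover $\Sigma_n\to\Sigma$ of degree $d_n$. So $H_1(\Gamma_n)$ has rank $b_1(\Sigma_n)=(2g+r-2)d_n+O(1)$, and its torsion is the quotient of $\bigoplus_j(\Z/\mu_j)^{d_n}$ by a cyclic subgroup. Thus the formulas hold for the groups $\Gamma_n$.

Let $V=H_1(K_f)$, generated by $b$ elements, say. We have the exact sequence
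\[
H_2(\Gamma_n)\to V_{\Gamma_n}\to H_1(G_n)\to H_1(\Gamma_n)\to0 .
\]
The image $W_n$ of $V_{\Gamma_n}$ in $H_1(G_n)$ is generated by $b$ elements, which gives the formula for $\alpha_1$. The map $H_1(G_n)_\tor\to H_1(\Gamma_n)_\tor$ has kernel $(W_n)_\tor$. Its cokernel has bounded exponent and embeds in $W_n\otimes\Q/\Z$, so it has bounded order. It remains to show that $\log|(W_n)_\tor|=o(d_n)$.

The group $\Gamma_n$ is generated by words of length at most $2\operatorname{diam}(Q_n)+1$. So $V_{\Gamma_n}$ is a quotient of $\Z^b$ by vectors of norm $e^{o(d_n)}$. The order of its torsion divides a nonzero minor of maximal size, so it is $e^{o(d_n)}$. From some index $n_1$ on, the free quotient $\overline V$ of $V_{\Gamma_n}$ is independent of $n$. By transfer, the image $I_n$ of $H_2(\Gamma_n)$ in $\overline V$ satisfies $d_nI_{n_1}\subseteq I_n\subseteq I_{n_1}$. Therefore
\[
|(W_n)_\tor|\le|(V_{\Gamma_n})_\tor|\cdot|(\overline V/I_n)_\tor|\le e^{o(d_n)}\cdot Cd_n^{\,b},
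\]
as required. \qed

\section{Limits of Betti numbers}\label{sec betti}

\begin{prop}\label{prop betti}
Suppose that $X_\bullet$ is not an expander and that $\dim H_1(X_n,\Fp)\ge cd_n$ for some prime $p$, some $c>0$ and infinitely many $n$. Then $X_\bullet$ is virtually orbifold effective.
\end{prop}

\begin{proof}
The case of a curve is trivial, so let $\dim X\ge2$. Take a large $n$ as in the statement and write $d=d_n$. Let $P$ be a presentation complex of $G$, and let $P_n$ be its cover with vertex set $Q_n$.

The Cheeger constants decrease to zero. So there is $A_0\subset Q_n$ with $|A_0|\le d/2$ and $o(|A_0|)$ boundary edges. A union of $\lfloor d/(2|A_0|)\rfloor$ independent random left translates of $A_0$ has expected size at least $(1-e^{-1/4})d$. We obtain a partition $Q_n=A\sqcup B$ with $|A|,|B|\ge d/5$ such that only $o(d)$ cells are \emph{mixed}, that is, have vertices in both parts.

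Let $Z=Z^1(P_n,\Fp)$. Let $Z_A\subset Z$ consist of the cocycles supported on edges that have both ends in $A$ and lie on no mixed cell. Define $Z_B$ in the same way. A cocycle that vanishes on the edges of all mixed cells lies in $Z_A\oplus Z_B$, so
\[
\dim Z_A+\dim Z_B\ge\dim Z-o(d).
\]
Choose a set of $\dim Z$ edges on which restriction of cocycles is injective. Its translates have the same property, and one of them has at most $|B|\dim Z/d$ edges starting in $B$. Hence $\dim Z_B\le|B|\dim Z/d$, and so $\dim Z_A\ge(1+c)|A|-o(d)$. The coboundaries in $Z_A$ span at most $|A|$ dimensions. Thus the image of $Z_A$ in $H^1(P_n,\Fp)$ has dimension at least $cd/6$, and the same holds for $Z_B$.

Put $k=\lfloor cd/12\rfloor$. Choose $k$ cocycles in $Z_A$ and $k$ in $Z_B$ whose $2k$ classes are independent. No $2$-cell meets the supports of both families, so they define a homomorphism $\rho\colon G_n\to\Fp^k*\Fp^k$. Its image $\Lambda$ surjects onto $\Fp^{2k}$. So $\Lambda$ is not conjugate into a factor, and it is neither cyclic nor dihedral. By Kurosh's theorem $\Lambda$ is a non-trivial free product and has a non-abelian free normal subgroup $\Lambda'$ of finite index. In particular it has no non-trivial finite normal subgroup.

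Let $Y'\to X_n$ be the cover defined by $\rho^{-1}(\Lambda')$. Every character of $\Lambda'$ gives a rank one complex local system on $Y'$ with $H^1\ne0$. By Arapura's theorem \cite{Ara}, each positive-dimensional component through the origin of the locus of such local systems is pulled back by an orbifold map. So $Y'$ has an orbifold map $f'$ with $\rho(K_{f'})\subseteq[\Lambda',\Lambda']$. A finitely generated normal subgroup of infinite index in a free group is trivial, so $\rho(K_{f'})=1$. Lemma \ref{lem descent} gives an orbifold map $f\colon X_n\to\Sigma$ with $\rho(K_f)$ finite and normal, hence trivial. If $f$ has type $(g,r,\bm\mu)$, it follows that $2g+r+s\ge2k$.

Let $T\subset X$ be a general linear curve section and $T_n\subset X_n$ its preimage. The map $T_n\to\Sigma$ has degree $\deg F$, where $F$ is a general fiber of $f$. Its ramification indices over the $j$-th marked point are multiples of $\mu_j$. By the Riemann--Hurwitz formula,
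\[
-d\,\chi(T)\ge\deg F\cdot\Big(2g+r-2+\sum_j\big(1-\mu_j^{-1}\big)\Big)\ge(k-2)\deg F .
\]
So $\deg F$ is bounded independently of $n$, and Lemma \ref{lem pencil} applies.
\end{proof}

\section{The boundary and pluriharmonic functions}\label{sec boundary}

In this section and the next, $X$ is a surface and $\oX$ is a smooth projective compactification with simple normal crossing boundary. The local fundamental groups at boundary points are finitely generated abelian, and there are finitely many up to conjugacy. For large $n$, the group $\nu(G_n)$ meets the torsion of their images in $Q$ trivially. After replacing $X$ by such an $X_n$, we may and do assume that \emph{the meridian of each boundary component is trivial or of infinite order in $Q$}. This replacement does not affect whether the tower is an expander \cite[Lemma 2.2]{Lac}.

Let $D=\bigcup D_i$ be the union of the boundary components whose meridians $\gamma_i$ have infinite order in $Q$. It may be empty. The tower extends to an unramified tower over $X^+=\oX\setminus D$.

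\subsection{Characters near the boundary}
Let $D^{(1)},\dots,D^{(l)}$ be the connected components of $D$, with disjoint regular neighborhoods $N_1,\dots,N_l$. Let $H_a\subseteq G$ be the image of $\pi_1(N_a\cap X)$. The space $N_a\cap X$ is homotopy equivalent to a graph of circle bundles glued along tori. The meridian $\gamma_i$ is central in its vertex group and lies in all adjacent vertex groups. Start with a meridian, add the vertex groups along a spanning tree, and then add the stable letters. This gives generators $h_{a,1},h_{a,2},\dots$ of $H_a$ with the following property:
\begin{itemize}
\item[$(*)$] $h_{a,1}$ has infinite order in $Q$, and for $j>1$ there is a relation $wh_{a,j}=h_{a,j}w'$, where $w,w'$ are words in the earlier generators and $w$ has infinite order in $Q$.
\end{itemize}

Take a presentation complex of $G$ and call its vertex the \emph{main vertex}. For each $a$, attach the mapping cylinder of a wedge of circles, the circles being mapped to the loops $h_{a,j}$. The resulting $2$-complex $P$ has fundamental group $G$. Let $P_n$ and $\widetilde P$ be its covers corresponding to $G_n$ and to the trivial group. Vertices and edges over the wedges are called \emph{boundary vertices} and \emph{boundary edges}. The $h_{a,1}$-edges of $P_n$ form cycles whose lengths tend to infinity. Removing one edge from each cycle leaves a union $\sF_n$ of $o(d_n)$ disjoint paths which contains all boundary vertices.

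The compact group $Z^1(P_n,\R/\Z)$ has $|H_1(X_n,\Z)_\tor|$ connected components. Its identity component consists of the reductions of real cocycles.

\begin{lm}\label{lem cusp}
There are $\delta_n\to0$ and sets $\sT_n\subset Z^1(P_n,\R/\Z)$, whose elements lie in distinct components, such that $|\sT_n|\ge e^{-o(d_n)}|H_1(X_n,\Z)_\tor|$ and every $z\in\sT_n$ vanishes on $\sF_n$ and has $|z_\se|\le\delta_n$ on all boundary edges $\se$.
\end{lm}

\begin{proof}
In each component choose a cocycle that vanishes on the forest $\sF_n$. We claim that, for fixed $\delta>0$, these cocycles fall into $e^{o(d_n)}$ classes within which the values on the $h_{a,j}$-edges agree up to $\delta$. For $j=1$ only $o(d_n)$ edges are involved.

For $j>1$ we use $(*)$. The values on the $h_{a,j}$-edges starting at $g$ and at $gw$ differ by a signed sum of boundedly many values on earlier edges. Fix $k$. For large $n$ the $w$-orbits in $Q_n$ are longer than $k$, so we can mark at most $2d_n/k$ elements in such a way that each element is within $k$ steps of a marked one along its orbit. It suffices to prescribe the marked edges up to $\delta/2$ and the earlier edges up to $\delta/(Ck)$. By induction this gives at most $(C/\delta)^{2d_n/k}e^{o(d_n)}$ classes. Since $k$ is arbitrary, the claim follows.

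Now let $\delta=\delta_n$ tend to zero slowly. Take the largest class of the common refinement over all $a,j$, and subtract one of its elements from it.
\end{proof}

\begin{prop}\label{prop big}
If the intersection matrix of $D$ is not negative semi-definite, then $\M_1(X_\bullet)=0$, whether or not $X_\bullet$ is an expander.
\end{prop}

\begin{proof}
By the Perron--Frobenius theorem, some $D^{(a)}$ is the support of an effective divisor $A$ with positive degree on each of its components. Nori's weak Lefschetz theorem \cite{Nor} states that if $\mathcal O(A)|_A$ is ample, then $\pi_1(N_a\cap X)$ has image of finite index in $\pi_1(X)$. The index is one, since the preimage of $A$ in a connected finite branched cover of $\oX$ is connected by the Hodge index theorem. So the $h_{a,j}$ generate $G$. For large $n$, a cocycle that is $\delta_n$-small on these generators lifts to a real cocycle, because $G$ is finitely presented. Hence $|\sT_n|=1$.
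\end{proof}

\subsection{Pluriharmonic functions}
Fix a K\"ahler form $\omega_0$ on $\oX$. Let $V_n$ be the orthogonal representation of $Q_n$ on the real functions with sum zero. We regard it as a flat bundle on $X^+$.

\begin{prop}\label{prop ph}
Suppose that $X_\bullet$ is not an expander and that $D$ is negative semi-definite. Any subsequence has a further subsequence along which there are smooth sections $F_n$ of $V_n$ with the following properties. The $dF_n$ are bounded in $C^\infty$ on compact subsets of $X^+$, the $dd^cF_n$ tend to zero locally uniformly, and $\|dF_n\|_{L^2(K)}=1$ for a fixed compact set $K\subseteq X^+$.
\end{prop}

\begin{proof}
Let $\epsilon=\epsilon_n>0$ be the minimum, over unit vectors of $V_n$, of the largest displacement under a fixed generating set. Let $\mathbf r=\mathbf r_n$ attain it. Then $\epsilon_n\to0$, since the tower is not an expander.

\smallskip
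\emph{Step 1: meridians.} Along a subsequence, the cocycles $g\mapsto(g\mathbf r-\mathbf r)/\epsilon$ converge, in the sense of all inner products, to a cocycle $b$ of $\pi_1(X^+)$ with values in a Hilbert space. Put $\varrho_i=\lim_k\|b(\gamma_i^k)\|/k$. It depends only on the conjugacy class of $\gamma_i$.

Let $\Gamma_i$ be the fundamental group of the normal circle bundle over $D_i\setminus\bigcup_{j\ne i}D_j$, and let $p_i$ be the projection onto the $\Gamma_i$-invariant vectors. Then $p_ib$ is a homomorphism on $\Gamma_i$, so $\|p_ib(\gamma_j)\|\le\varrho_j$ for the meridian $\gamma_j$ at a point of $D_i\cap D_j$. For $h\in\Gamma_i$, the vectors $(h-1)b(\gamma_i^k)=(\gamma_i^k-1)b(h)$ are bounded. Hence $\lim_k b(\gamma_i^k)/k$ is $\Gamma_i$-invariant, and $\|p_ib(\gamma_i)\|=\varrho_i$. In $H_1(\Gamma_i)$, the meridians at the intersection points add up to $-(D_i^2)\gamma_i$. We conclude that $\sum_j(D_i\cdot D_j)\varrho_j\ge0$ for every $i$. Therefore $\varrho_i=0$ on each negative definite connected component of $D$.

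Fix $\eta\in(0,1)$. Put $\eta_i=\eta$ if $D_i$ lies in a negative definite connected component, and $\eta_i=1$ otherwise. In the rest of this proof $C$ and $c$ are independent of $\eta$, whereas $O_\eta$ may depend on it.

\smallskip
\emph{Step 2: a metric.} Let $s_i$ be the section defining $D_i$, with a norm such that $y_i=-\log\|s_i\|\ge1$, and let $s_D=\prod s_i$. Let $\omega_P\ge\omega_0$ be a K\"ahler form of Poincar\'e type on $X^+$.

A connected component of $D$ that is not negative definite is the support of an effective divisor orthogonal to all $D_i$. Let $E$ be the sum of these divisors. If $E=0$, put $\omega'=\omega_P$. Otherwise $E$ is nef, so $\mathcal O(E)$ has a metric for which $y_E=-\log\|s_E\|$ satisfies $dd^cy_E\ge-\eta^2\omega_0/2$ off $E$. Take a smooth convex function $\vartheta$ that vanishes below $T_0$, has slope one above $T_0+1$, and has $\vartheta''\le2$. Then $\beta=dd^c\vartheta(y_E)$ extends to a smooth form on $\oX$ in the class $2\pi[E]$. Put $\omega'=\omega_P+\eta^{-2}\beta$.

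If $T_0$ is large enough in terms of $\eta$, then $\omega'=\omega_P$ on any prescribed compact set, and
\begin{equation}\label{eq metric}
\omega_P/2\le\omega'\le C\|s_D\|^{-3}\omega_0 .
\end{equation}
Thus $\omega'$ is a complete K\"ahler metric of finite volume $\mathcal V$. Since $E^2=0$, we have $\mathcal V\ge c\eta^{-2}$ if $E\ne0$. Since $\int_{D_i}\beta=0$, we also have
\begin{equation}\label{eq log}
\int_{y_i\le T}dy_i\wedge d^cy_i\wedge\omega'\le CT+O_\eta(1).
\end{equation}

\smallskip
\emph{Step 3: a test section.} Cover $\oX$ by finitely many polydiscs adapted to $D$. In each of them $D$ has at most two branches $z_j=0$, with commuting meridians $\gamma_j$. By Step 1 there is $k=k(\eta)\geq2$ such that all these meridians satisfy $\|\gamma_j^k\mathbf r-\mathbf r\|\le C\eta_jk\epsilon$ for large $n$.

In a given polydisc, let $\mathbf r'$ be the projection of $\mathbf r$ to the subspace on which its meridians have rotation angles at most $\pi/k$. On this subspace write $\gamma_j=\exp(2\pi A_j)$, where the $A_j$ are commuting skew-symmetric operators of norm at most $1/(2k)$. The spectral theorem gives $\|\mathbf r-\mathbf r'\|\le Ck\epsilon$ and $\|A_j\mathbf r'\|\le C\eta_j\epsilon$. The local sections $\exp(\sum_j A_j\arg z_j)\mathbf r'$ therefore differ by $O_\eta(\epsilon)$ on overlaps.

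Glue them by a partition of unity on $\oX$ and multiply by $\prod_i\psi(\eta_i\epsilon y_i)$. We get a compactly supported section $F'$ whose pointwise norm tends to $1$ locally uniformly, and on its support
\[
|dF'|^2_{\omega'}\le C\epsilon^2\sum_i\eta_i^2|dy_i|^2_{\omega'}+O_\eta(\epsilon^2).
\]
By \eqref{eq log} its energy is $\mathcal E\le C\epsilon\sum_i\eta_i+O_\eta(\epsilon^2)$. Whether or not $E=0$, this gives $\mathcal E^2/\mathcal V\le C\eta^2\epsilon^2$ for large $n$.

Let $F$ be the spectral projection of $F'$ to $[0,100\mathcal E/\mathcal V]$ for the Laplacian $\Delta$ of $\omega'$. For large $n$ and all $j\ge1$,
\begin{equation}\label{eq spectral}
\|F-F'\|^2\le\mathcal V/100,\qquad \|dF\|^2\le\mathcal E,\qquad \|\Delta^jF\|\le C\eta\epsilon .
\end{equation}
The K\"ahler identities on a complete manifold give $\|dd^cF\|_{\omega'}\le C\|\Delta F\|\le C\eta\epsilon$. As $n\to\infty$, the energy of the function $|F|$ tends to zero. Its limits in $L^2_{\rm loc}$ are thus constants, and these are at least $9/10$ by \eqref{eq spectral}. Apply the definition of $\epsilon$ to the mean of $F$ over a small ball. With the Poincar\'e inequality, we obtain
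\begin{equation}\label{eq lower}
\|dF\|_{L^2(K)}\ge c\epsilon
\end{equation}
for large $n$, where $K$ is any sufficiently large fixed compact set.

\smallskip
\emph{Step 4: local bounds.} For a compactly supported section $F$, consider the section $\varphi=s_D^2\otimes\partial F$ of $\Omega^1_{\oX}(2D)\otimes V_n$. Use norms given by $\omega_0$. The curvature of this bundle is bounded independently of $n$. So the Bochner--Kodaira, Kato and Sobolev inequalities give
\[
\|\varphi\|_{L^4}\le C\big(\|\bar\partial\varphi\|_{L^2}+\|\varphi\|_{L^2}\big).
\]
Fix $K$ such that $\oX\setminus K$ has very small volume. H\"older's inequality on $\oX\setminus K$ then yields $\|\varphi\|_{L^2}\le C(\|\bar\partial\varphi\|_{L^2}+\|\varphi\|_{L^2(K)})$.

On a surface, the squared $L^2$ density of a $(1,1)$-form changes with the metric by at most the ratio of the two relative eigenvalues. So $\|\bar\partial\varphi\|_{L^2}\le C\|dd^cF\|_{\omega'}$ by \eqref{eq metric}. For every compact $K'\subseteq X^+$ we obtain
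\[
\|dF\|_{L^2(K')}\le C(K')\big(\|dF\|_{L^2(K)}+\|\Delta F\|\big),
\]
uniformly in $n$ and $\eta$. By completeness this extends to the domain of $\Delta$.

Finally, normalise the section of Step 3 by $\|dF\|_{L^2(K)}=1$ and let $\eta=\eta(n)\to0$ slowly, with $\omega'=\omega_P$ on larger and larger compact sets. The proposition follows from \eqref{eq spectral}, \eqref{eq lower} and interior elliptic estimates.
\end{proof}

Let $U_n$ be the inner product of $F_n$ with a standard Gaussian vector of $V_n$. This is a random function on the $n$-th cover of $X^+$, and its law is invariant under deck transformations. On each compact subset of the universal cover of $X^+$, each $C^k$ norm of $dU_n$ has Gaussian tails, uniformly in $n$. Along a subsequence, $dU_n$ converges in law to $dU$, where $U$ is a Gaussian pluriharmonic function defined up to a constant. Since the covariance of $dU$ is not zero, $U$ is almost surely non-constant.

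\section{Limits of torsion}\label{sec torsion}

\begin{theorem}\label{thm surface}
If $X$ is a surface and $X_\bullet$ is neither virtually orbifold effective nor an expander, then $\M_1(X_\bullet)=0$.
\end{theorem}

By Proposition \ref{prop big} we may assume that $D$ is negative semi-definite. By Proposition \ref{prop betti} we have $b_1(X_n)=o(d_n)$. We pass to a subsequence that realises $\limsup_n\log|\sT_n|/d_n$ and along which $dU_n$ is defined and converges in law. We must show that this upper limit is zero.

Let $\omega\ge\omega_0$ be a K\"ahler form on $X$ of Poincar\'e type along the whole boundary. Let $y\ge1$ be one plus the sum of the functions $-\log\|s_i\|$ over all boundary components. Then $y$ is proper, $|d\log y|\le C$ and $\vol\{y\ge k\}\le C/k$.

\subsection{Counting characters layer by layer}\label{sec count}
Fix $\kappa\in(0,1/3)$. In this subsection $C$ is also independent of $\kappa$. Choose integers $R=R_n\to\infty$ so slowly that
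\begin{equation}\label{eq slow}
b_1(X_n)+\#\pi_0(\sF_n)\le\frac{\kappa d_n}R,\qquad
\int_{\{y\le R\}\subset X}\mathbb E\Big(|dd^cU_n|+\delta_n^2y^2\big(1+|dU_n|^2\big)\Big)\le e^{-R}.
\end{equation}
On $X_n$ consider the random function $u=\kappa U_n+\xi$ with values in $\R/R\Z$, where $\xi$ is uniform and independent of $U_n$. The value of $u$ at any point is uniform and independent of $du$. Give each $g\in Q_n$ an independent label $\ell(g)$, uniform in $[0,1]$.

To make these data deterministic, take $J$ disjoint copies of $X_n$ and $P_n$, with independent samples of $(u,\ell)$. Put
\[
\dd=Jd_n,\qquad m=\kappa\dd/R,\qquad \sT=\sT_n^J,
\]
and let $\sF$ be the union of the copies of $\sF_n$. A \emph{sheet} is an element of one of the $J$ copies of $Q_n$. For given $n$ we shall use finitely many non-negative sums over sheets that depend only on $(u,\ell)$. By the law of large numbers, we can fix a large $J$ and a sample for which each of these sums is at most twice its expectation. We also require the empirical measures of $(u,\ell)$ in Step 3 below to be within $1/n$ of their expectations, in the bounded Lipschitz metric.

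Fix $x_0\in\tX$. Give all vertices of the sheet $g$ the height $u(gx_0)$, taken in $[0,R)$. The height $u(\cell)$ of a cell is the largest height of its vertices. For an integer $0\le t\le R$, let $A_t$ and $W_t$ be the full subcomplexes on the vertices with heights in $[0,t)$ and in $[t,t+1)$, respectively. For $\cell\subset A_t$ put
\[
w_t(\cell)=e^{20(t-u(\cell))}\ge1 .
\]
A given cell crosses a given level with probability at most $C\kappa/R$. Hence
\begin{equation}\label{eq counts}
\begin{gathered}
\sum_{\cell\subset A_t}w_t(\cell)^{-1}\le Cm/\kappa,\qquad \#\{\text{cells of }W_t\}\le Cm/\kappa,\\
\#\{\text{cells with vertices both in and outside }A_t\}\le Cm .
\end{gathered}
\end{equation}
For an $\R/\Z$-valued cocycle $z$ define the pseudonorm
\[
\|z\|_t^2=\min_f\sum_{\se\subset A_t}w_t(\se)\,|(z+df)_\se|^2 ,
\]
where $f$ runs over the $0$-cochains that vanish on the boundary vertices.

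\begin{lm}\label{lem doubling}
A subset of $\sT$ of $\|\cdot\|_t$-diameter at most $C_0\sqrt m$ is a union of at most $\kappa^{-Cm}$ sets of diameter at most $\sqrt m$, where $C$ depends on $C_0$. Moreover, two elements of the same set differ on $A_t$ by the reduction of a real cocycle.
\end{lm}

\begin{proof}
Subtract one element from the set. For each difference choose the minimising representative on $A_t$, and lift it to a real cochain $a$ with values in $[-1/2,1/2]$. Then $a$ vanishes on $\sF\cap A_t$, and $da$ is an integral $2$-cochain with $\sum_\cell w_t(\cell)(da)_\cell^2\le Cm$. Since $\kappa^w\le\kappa/w$ for $w\ge1$, the number of such $2$-cochains is at most
\[
\kappa^{-Cm}\prod_\cell\sum_{k\in\Z}\kappa^{w_t(\cell)k^2}\le\kappa^{-Cm}\exp\Big(C\kappa\sum_\cell w_t(\cell)^{-1}\Big).
\]
By \eqref{eq counts} this is at most $\kappa^{-Cm}$ for a larger $C$.

Cochains with the same $da$ differ by real cocycles that vanish on $\sF\cap A_t$. Modulo the allowed coboundaries, these cocycles form a space of dimension at most $b_1(A_t)+\#\pi_0(\sF\cap A_t)$. This is at most $Cm$ by the Mayer--Vietoris sequence, \eqref{eq slow} and \eqref{eq counts}. The quotient Euclidean norm on this space dominates $\|\cdot\|_t$. A ball of radius $2C_0\sqrt m$ in it is covered by $e^{Cm}$ sets of diameter $\sqrt m$.
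\end{proof}

The K\"ahler geometry enters through the next statement, which is proved in Section \ref{sec key}.

\begin{prop}\label{prop key}
Let $n$ be large and $\sqrt R\le t\le R-\sqrt R$. Consider the cocycles $z$ with $\|z\|_t^2\le m$ and $|z_\se|\le2\delta_n$ on all boundary edges. They can be divided into at most $e^m$ classes such that, for $z,z'$ in the same class, some $\R/\Z$-valued function $f$ on the vertices of $W_t$ satisfies
\[
\sum_{\se\subset W_t}|(z-z'-df)_\se|^2\le\kappa^2m .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm surface}]
We construct successive partitions of $\sT$ into sets of $\|\cdot\|_t$-diameter at most $\sqrt m$, starting with the trivial partition for $t=0$.

Let $\sqrt R\le t\le R-\sqrt R$ and take one set of the $t$-th partition. After a translation, Proposition \ref{prop key} splits it into at most $e^m$ classes. In each class fix $z'$, and for every $z$ choose a function $f_z$ as in the proposition. Since $z$ and $z'$ vanish on $\sF$, we have $\sum_{\se\subset\sF\cap W_t}|(df_z)_\se|^2\le\kappa^2m$.

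Cut $\sF\cap W_t$ into at most $Cm$ paths, each with at most $1/\kappa$ vertices. By the Cauchy--Schwarz inequality, the restriction of $f_z$ to the boundary vertices is within $\ell^2$-distance $\sqrt m$ of a function that is constant on each path. Subdivide the class by prescribing these constants up to $\kappa$. This gives at most $\kappa^{-Cm}$ parts.

For $z_1,z_2$ in one part, $f_{z_1}-f_{z_2}$ has squared $\ell^2$-norm at most $Cm$ on the boundary vertices. After replacing it by zero there, its coboundary still approximates $z_1-z_2$ on $W_t$, with squared error at most $Cm$. Combine it with the $0$-cochain on $A_t$ that realises $\|z_1-z_2\|_t$. At most $Cm$ edges join $A_t$ to $W_t$, so $\|z_1-z_2\|_{t+1}^2\le Cm$. Now apply Lemma \ref{lem doubling}. Altogether the number of sets is multiplied by at most $\kappa^{-Cm}$.

For each of the $O(\sqrt R)$ other values of $t$, we instead prescribe all values on the edges of $W_t$ up to $\kappa$, and then apply Lemma \ref{lem doubling}. This multiplies the number of sets by at most $\kappa^{-Cm/\kappa}$.

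For $t=R$ the sets are singletons, by the last assertion of Lemma \ref{lem doubling}. Hence
\[
\frac{\log|\sT_n|}{d_n}=\frac{\log|\sT|}{\dd}\le C\big(\kappa+R^{-1/2}\big)\log\frac1\kappa .
\]
Let $n\to\infty$ and then $\kappa\to0$, and use Lemma \ref{lem cusp}.
\end{proof}

\subsection{Proof of Proposition \ref{prop key}}\label{sec key}
Constants may now depend on $\kappa$. We replace $u$ by $u-t$, so that heights lie in $[-t,R-t)$ and $w_t(\se)=e^{-20u(\se)}$ on $A_t$. On the open set
\[
\Omega=\{|u|<\sqrt R/2,\ y<R\}
\]
the function $u$ is real-valued. We change each cocycle $z$ by an allowed coboundary so that it realises $\|z\|_t$. Let $L_z$ be the unitary flat line bundle it defines.

\smallskip
\emph{Step 1: an almost flat section.} We construct a section $s$ of $L_z$ over $\Omega$ with $|s|\le1$ and
\begin{equation}\label{eq s}
\int_\Omega e^{-2u}\Big(|ds|^2+|du|^2(1-|s|)^2\Big)\le Cm .
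\end{equation}

The real oriented blow-up of $\oX$ along the boundary is a compact manifold with corners whose interior is $X$. On its universal cover choose a smooth $G$-equivariant partition of unity $(\chi_\sv)$ with compact supports, indexed by the vertices of $\widetilde P$. We arrange that the functions of the main vertices vanish over a neighborhood of $D$. We also arrange that the functions of the vertices of a connected lift of the $a$-th wedge are supported in the corresponding lift of $N_a$. This is possible because both lifts have the same conjugate of $H_a$ as stabiliser. Note that $|d\chi_\sv|\le Cy$. Let $\chi\colon X^+\to[0,1]$ be smooth, compactly supported, and equal to $1$ near the supports of the main functions.

In each copy choose a function $\zeta$ from the vertices of $\widetilde P$ to the unit circle whose multiplicative coboundary is $e^{2\pi iz}$. Put
\[
s_0=\sum_\sv\chi_\sv\,\zeta(\sv),\qquad s=\big(1-\chi+\chi\,\psi(ye^{3u})\big)s_0 .
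\]
Let $\Phi\subset\tX$ be a fundamental domain that is relatively compact in the cover of the blow-up. There is a finite connected subgraph $\Pi\subset\widetilde P$ such that on $g\Phi$
\[
y^{-1}|ds_0|+(1-|s_0|)\le C\max_{\se\subset g\Pi}|z_\se| .
\]
Where $\chi<1$ only boundary edges are involved, so there the bound is $C\delta_n$.

Let $O_g$ be the supremum of $|du|$ on $g\Phi\cap\supp\chi$, plus the oscillation of a lift of $u$ on this set together with the base points of the sheets that meet $g\Pi$. It depends only on $du$, and its law has Gaussian tails. On $g\Phi$ the expression in parentheses in \eqref{eq s} is at most
\[
C\delta_n^2y^2(1+|du|^2)+C\,1_{\supp\chi}\,(1+O_g^2)\Big(1_{\{y\ge e^{-3u}\}}+1_{\{y\le2e^{-3u}\}}\,y^2\sum_{\se\subset g\Pi}|z_\se|^2\Big).
\]
The first term contributes $O(m)$ to the integral by \eqref{eq slow}. The expected contribution of the second is at most
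\[
C\,\frac{\dd}{R}\int_\R e^{-2a}\min(1,e^{3a})\,da=O(m).
\]
For the third term we distinguish two cases. At points where $u<-2O_g$, the vertices of $g\Pi$ have heights between $3u/2$ and $u/2$. So its edges lie in $A_t$, and
\[
e^{-2u}(1+O_g^2)y^2\le Ce^{-10u}\le Cw_t(\se).
\]
These points contribute at most $C\|z\|_t^2\le Cm$. At the remaining points we have $-2O_g\le u\le1$, and we use $|z_\se|\le1$. The resulting bound does not involve $z$, and its expectation is at most $C(\dd/R)\,\mathbb E\big((1+O_g^2)e^{16O_g}\big)=O(m)$. This proves \eqref{eq s}.

\smallskip
\emph{Step 2: harmonic sections and their classes.} Let $\sigma=\sigma_z$ minimise $\int_\Omega e^{-2u}|d\sigma|^2$ on $s+W^{1,2}_0(\Omega,L_z)$. By truncation we may take $|\sigma|\le1$. The minimiser satisfies
\begin{equation}\label{eq harmonic}
d\big(e^{-2u}d^c\sigma\big)\wedge\omega=0 .
\end{equation}
For $h=\sigma-s$, expand $\int e^{-2u}|dh-h\,du|^2\ge0$ and integrate by parts. This gives the Hardy inequality
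\[
\int_\Omega e^{-2u}|du|^2|h|^2\le\int_\Omega e^{-2u}\big(|dh|^2+|\Delta u|\,|h|^2\big).
\]
Together with \eqref{eq slow}, it shows that \eqref{eq s} also holds with $\sigma$ in place of $s$.

Let $x_0\in B_1\subseteq B_2\subseteq\cdots$ be an exhaustion of $\tX$ by open sets, each relatively compact in the next. For $i,j\ge1$, call a sheet $g$ \emph{$(i,j)$-tame} if $\|u\circ g\|_{C^2(B_{i+1})}<j$. For large $n$ this implies that $gB_{i+1}$ lies over $\Omega$. By Schauder estimates, the functions $\sigma\circ g$ then lie in a compact subset of $C^1(\overline B_i)$ that depends only on $(i,j)$. Partition this compact set into $C_{ij}$ parts so that any two functions in one part satisfy
\begin{equation}\label{eq wronskian}
|\sigma\,d\sigma'-\sigma'\,d\sigma|\le1/j\quad\text{on }B_i .
\end{equation}
Choose $\varepsilon_{ij}\in(0,1)$ with $\sum_{i,j}4j\,\varepsilon_{ij}\log C_{ij}\le\kappa$.

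For all $i,j\le n$ and all $(i,j)$-tame sheets $g$ with $gB_{i+1}$ over $\Omega$ and $\ell(g)<\varepsilon_{ij}$, record the part that contains $\sigma_z\circ g$. For given $(i,j)$ there are at most $4j\varepsilon_{ij}\dd/R$ such sheets. So there are at most $e^m$ possible records, and we take them as our classes.

It now suffices to prove the following. For any sequence $t_n$ in the given range and any $z_n,z_n'$ with equal records, the sum in Proposition \ref{prop key} can be made $o(m)$ along a subsequence.

\smallskip
\emph{Step 3: the local limit.} Each sheet $g$ gives a configuration
\[
\big(u\circ g,\ \ell\circ g,\ \sigma_{z_n}\circ g,\ \sigma_{z_n'}\circ g\big)
\]
on $\tX$. Here $u$ is lifted to a real function whose value at $gx_0$ is the height of $g$. The sections are extended by zero outside $\Omega$ and multiplied by independent uniform constants of modulus one. Give each sheet the mass $R/\dd$.

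By interior estimates these measures are tight on each set $\{|u(x_0)|\le k\}$, for $C^2$ convergence on compact sets. A subsequence converges to a $G$-invariant $\sigma$-finite measure $\PP$ on configurations $(u,\ell,\sigma,\sigma')$. Under $\PP$ the function $u$ is $\kappa U$ plus an independent constant distributed by Lebesgue measure. The labels are independent uniform variables indexed by $Q$, independent of $u$. The function $u$ descends to $X^\nu$, and each element of $\ker\nu$ multiplies $\sigma$ and $\sigma'$ by constants of modulus one.

Almost surely $\sigma$ and $\sigma'$ are bounded by $1$ and solve \eqref{eq harmonic} on $\tX$. They also satisfy \eqref{eq wronskian} on $gB_i$ whenever $g$ is $(i,j)$-tame and $\ell(g)<\varepsilon_{ij}$. Write $\sI(\cdot)=\int d\PP\int_\Phi(\cdot)\,\vol$. By Fatou's lemma,
\begin{equation}\label{eq finite}
\sI\Big(e^{-2u}\big(|d\sigma|^2+|du|^2(1-|\sigma|)^2\big)\Big)<\infty ,
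\end{equation}
and the same holds for $\sigma'$.

The $\PP$-integral of a form that depends equivariantly on the configuration descends to $X$. So we may integrate by parts under $\sI$ when the forms are integrable and supported over a compact subset of $X$. We use the cut-off functions $\psi_l=\psi(l^{-1}\log y)$. Their differentials tend to zero uniformly, hence also in $L^2(X)$.

We need the following consequence of the harmonicity of $u$. For any invariant set $I$ of configurations and any $a\in\R$,
\begin{equation}\label{eq flux}
\sI\big(1_I\,e^{au}|du|^2\big)<\infty\quad\Longrightarrow\quad\PP(I)=0 .
\end{equation}
Indeed, for $h\in C_c^\infty(\R)$ we have
\[
\sI\big(1_I\psi_l\,h'(u)|du|^2\big)=-\sI\big(1_I\,h(u)\langle du,d\psi_l\rangle\big).
\]
The right side tends to zero by the Cauchy--Schwarz inequality, since each value $u(x)$ is distributed by Lebesgue measure. So the push-forward by $u$ of $1_I|du|^2$ is a multiple of Lebesgue measure. It integrates $e^{au}$, so it is zero. As $u$ is non-constant, \eqref{eq flux} follows. By \eqref{eq finite} and \eqref{eq flux}, almost surely neither $\sigma$ nor $\sigma'$ vanishes identically.

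\smallskip
\emph{Step 4: a Bochner formula.} Let $h$ be the real or the imaginary part of $\sigma$, let $\phi=e^{-u}$, and put
\begin{align*}
\Xi&=dd^c(\phi h)-h\,dd^c\phi=d(\phi\,d^ch)+dh\wedge d^c\phi,\\
\Theta&=\phi\,d^ch\wedge(\Xi+dh\wedge d^c\phi).
\end{align*}
The form $\Xi$ is real of type $(1,1)$, and $\Xi\wedge\omega=0$ by \eqref{eq harmonic}. Hence $\Xi\wedge\Xi=-|\Xi|^2\vol$. Differentiation gives
\[
\Xi\wedge\Xi=d\Theta+2\phi\,dh\wedge d^ch\wedge dd^c\phi .
\]
Since $u$ is pluriharmonic, $dd^c\phi=\phi\,du\wedge d^cu$. So for a universal constant $c>0$,
\[
-d\Theta=\big(|\Xi|^2+c\,\phi^2|\partial h\wedge\partial u|^2\big)\vol,\qquad
|\Theta|\le C\phi|dh|\big(|\Xi|+\phi|\partial h\wedge\partial u|\big).
\]
Put $\Psi=\psi_l\cdot\psi(u/k)$. On compact sets the derivatives of $h$ are bounded polynomially in local norms of $du$, so $\Psi^2\Theta$ and its differential are integrable. Integration by parts and the Cauchy--Schwarz inequality give
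\[
\sI\big(\Psi^2\phi^2|\partial h\wedge\partial u|^2\big)\le C\,\sI\big(|d\Psi|^2\phi^2|dh|^2\big).
\]
On $\supp\psi_l$ we have $|d\Psi|^2\le2|d\psi_l|^2+Ck^{-2}|du|^21_{\{k\le|u|\le2k\}}$. Let $k\to\infty$. Where $|du|\le k$, the contribution of the last term tends to zero by \eqref{eq finite}. Where $|du|>k$, it is $O(e^{Ck-ck^2})$ by the Gaussian tails. Now let $l\to\infty$. We get $\partial h\wedge\partial u=0$.

Let $u+iv$ be holomorphic on $\tX$. Off the proper analytic set $Z=\{du=0\}$ its level curves form a foliation, which descends to $X^\nu$. We have shown that $\sigma$ and $\sigma'$ are locally functions of $(u,v)$ there. Equation \eqref{eq harmonic} becomes
\begin{equation}\label{eq uv}
\sigma_{uu}+\sigma_{vv}=2\sigma_u .
\end{equation}
In particular $\sigma$ and $\sigma'$ are real analytic on the connected set $\tX\setminus Z$. The functions
\[
|\sigma|^2,\qquad\bar\sigma\sigma_u,\qquad\bar\sigma\sigma_v,\qquad |d\sigma|/|du|,\qquad|\sigma\,d\sigma'-\sigma'd\sigma|/|du|
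\]
descend to $X^\nu\setminus Z$ and are constant along the leaves.

\smallskip
\emph{Step 5: the leaves.} First, for any $u$, only countably many leaves in $X^\nu\setminus Z$ have finite area. Such a leaf has finitely many plaques in each relatively compact flow box, so it is closed. Its closure in $X^\nu$ is analytic by Bishop's extension theorem \cite{Bis}. By Lelong's lower bound for area, it meets only finitely many lifts of each small ball of $X$. So its image in $X$ is an analytic curve of finite area, which is algebraic by the theorems of Bishop and Chow. Its image in every $X_n$ is therefore an irreducible algebraic curve, of degree at most $C$ times the area of the leaf. Only countably many leaves have the same image. Uncountably many leaves of finite area would thus make the tower virtually orbifold effective, by Lemma \ref{lem pencil}.

We claim that $\sigma$ and $\sigma'$ are almost surely proportional. This is clear if both are constant. By symmetry we may restrict to configurations where $\sigma$ is not constant, so that $d\sigma\ne0$ almost everywhere.

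Let $S_{ij}\subset X^\nu$ be the union of the images of the sets $gB_i\cap\{|du|>1/j\}$ over all $(i,j)$-tame $g$. These open sets cover $X^\nu\setminus Z$. By \eqref{eq finite}, the measure
\[
\mathfrak m=\PP\otimes e^{-2u}|d\sigma|^2\vol
\]
on pairs (configuration, point of $X^\nu$) is finite modulo $Q$. In a flow box, $e^{-2u}|d\sigma|^2\vol$ is a constant multiple of the product of the area along the leaves and the invariant transverse measure $e^{-2u}(|d\sigma|/|du|)^2du\,dv$. Let $\sL_x$ be the leaf through $x$. Fubini's theorem and the invariance of $\PP$ give the mass transport identity
\[
\int d\mathfrak m(x)\int_{\sL_x}T(x,x')\,dx'=\int d\mathfrak m(x)\int_{\sL_x}T(x',x)\,dx'
\]
for invariant functions $T\ge0$. Take $T(x,x')=1_{S_{ij}}(x)/\mathrm{area}(\sL_x\cap S_{ij})$ when this area is finite and positive, and $T=0$ otherwise. The right side is finite. Since almost every leaf has infinite area, $T$ vanishes almost everywhere. So for almost every $x$ there are $i,j$ with $\mathrm{area}(\sL_x\cap S_{ij})=\infty$. Then at least one of the following holds:
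\begin{itemize}
\item[(i)] $\sL_x$ meets $gB_i\cap\{|du|>1/j\}$ for infinitely many $(i,j)$-tame $g\in Q$;
\item[(ii)] $\sL_x$ has infinite area in a compact subset of $X^\nu\setminus Z$.
\end{itemize}

Suppose that (ii) holds on a set of positive measure. Then some flow box contains uncountably many levels of $u$, on each of which infinitely many plaques of a single leaf accumulate. By analyticity, $|\sigma|^2$, $\bar\sigma\sigma_u$ and $\bar\sigma\sigma_v$ are independent of $v$ in this box. Since $(\sigma_v/\sigma)_u=(\sigma_u/\sigma)_v$, we get $\sigma_v=a\sigma$ for a constant $a$. This identity extends to $\tX\setminus Z$. If $a\ne0$, then $|d\sigma|\ge|a|\,|\sigma|\,|du|$, so the integrand in \eqref{eq finite} dominates a positive multiple of $e^{-2u}|du|^2$. If $a=0$, then \eqref{eq uv} gives $\sigma_u=a'e^{2u}$ with $a'\ne0$, so the integrand dominates $|a'|^2e^{2u}|du|^2$. Apply \eqref{eq flux} to the invariant sets $\{|a|\ge1/k\}$ and $\{a=0,\ |a'|\ge1/k\}$. It shows that these configurations form a null set.

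So (i) holds for almost every $x$. Condition (i) depends only on $u$ and $x$, and the labels are independent of $u$. Hence, almost surely, for almost every $x$ the infinitely many $g$ in (i) have arbitrarily small labels. They are $(i,j')$-tame for every $j'\ge j$. By \eqref{eq wronskian}, the constant value of $|\sigma\,d\sigma'-\sigma'd\sigma|/|du|$ on $\sL_x$ is at most $j/j'$ for all $j'\ge j$. Thus $\sigma\,d\sigma'=\sigma'd\sigma$, and the claim follows by analyticity.

\smallskip
\emph{Step 6: return to the finite covers.} For a configuration put $\iota(g)=\int_{gB_1}\sigma\overline{\sigma'}\,\vol$. By Steps 3 and 5, for $\PP$-almost every configuration the numbers $\iota(g)$ are nonzero and have the same argument.

On the finite covers, let $\zeta,\zeta'$ be the functions of Step 1 for $z_n,z_n'$. At a vertex $\sv$ of the sheet $g$ define
\[
f(\sv)=\frac1{2\pi}\arg\Big(\zeta(\sv)\,\overline{\zeta'(\sv)}\ \overline{\iota(g)}\Big),
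\]
with $f(\sv)=0$ if $\iota(g)=0$. This function is $G_n$-invariant. For an edge $\se$ from the sheet $g$ to the sheet $g'$ with $\iota(g)\iota(g')\ne0$, we have
\[
|(z_n-z_n'-df)_\se|=\Big|\frac1{2\pi}\arg\frac{\iota(g')}{\iota(g)}\Big| .
\]
The right side is a bounded function of the configuration. It is continuous and zero at $\PP$-almost every configuration. The edges of $W_t$ start in sheets with $0\le u(gx_0)<1$, and this range has finite $\PP$-measure. Hence
\[
\sum_{\se\subset W_t}|(z_n-z_n'-df)_\se|^2=o(\dd/R)=o(m).
\]
This completes the proof. \qed

\section{Proof of the main results}\label{sec proof}

\subsection{Proof of Theorem \ref{thm main}(b)}
The vanishing of $\alpha_1$ follows from Proposition \ref{prop betti}, since $b_1(X_n,\Q)\le b_1(X_n,\Fp)$. Every tower over a curve is virtually orbifold effective, and Theorem \ref{thm surface} treats surfaces.

Let $\dim X\ge3$. A general linear surface section $S\subset X$ has $\pi_1(S)=\pi_1(X)$ by the Lefschetz theorem \cite[Part II, 1.2]{GM}. Suppose that $\log|H_1(X_n,\Z)_\tor|$ is not $o(d_n)$. By Theorem \ref{thm surface}, the induced tower over $S$ is virtually orbifold effective. By part (a) its orbifold map has a multiple fiber. The base curve has infinite fundamental group, so $2g+r-2\ge0$. Hence $\alpha_1(S_\bullet,\Fp)>0$ for a prime $p$ dividing the multiplicity. The towers $S_\bullet$ and $X_\bullet$ have the same fundamental groups, so Proposition \ref{prop betti} shows that $X_\bullet$ is virtually orbifold effective. This is a contradiction. \qed

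\subsection{Proof of Corollary \ref{cor main}}
Existence and the last assertion are read off from Theorem \ref{thm main}. Consider two towers with the same $\nu$. If one is virtually orbifold effective, the general fibers of its orbifold map lift isomorphically to $X^\nu$. Their images in the other tower have bounded degree, so that tower is virtually orbifold effective too, by Lemma \ref{lem pencil}. (For curves this is automatic.) Both orbifold maps then pull back to the tower given by the intersections of the two chains. The expressions in Theorem \ref{thm main}(a) do not change under unramified base change, so both compute the limits of this common tower. If neither tower is virtually orbifold effective, all limits are zero. \qed

\subsection{Some remarks}

\begin{rmk}
Suppose that $Q$ is torsion free and $X_\bullet$ is virtually orbifold effective. By Lemma \ref{lem descent}, $\nu$ then factors through an orbifold map of $X$ itself. So for $Q=\Z$ our definition agrees with orbifold effectiveness in the sense of \cite{LL21}, and Theorem \ref{thm main} gives Theorem \ref{thm LL} without any hypothesis on $X$.
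\end{rmk}

The failure of expansion was used twice: to cut $P_n$ in Proposition \ref{prop betti}, and to obtain the sections $F_n$ in Proposition \ref{prop ph}. We have no substitute for either step in general.

\begin{que}
Does Theorem \ref{thm main}(b) hold for expander towers?
\end{que}

\end{document}
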